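\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_{\ell}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
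\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\FD}{\operatorname{FD}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qd}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
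\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lusztig constants in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be the Lie algebra of a reductive group over any finite field $\mathbb F_q$, equipped with a non-degenerate invariant form. We prove that a function which is supported in the nilpotent cone together with its Fourier transform is a Fourier eigenfunction, with eigenvalue the inverse of the Weil index, and that the invariant such functions are spanned by the cuspidal ones. Bad primes, including $2$, are allowed. We then construct twisted induction in every characteristic and show that it commutes with the Fourier transform up to the expected sign. This proves Letellier's conjecture on Deligne--Lusztig induction for all good primes and all $q$. On the way we remove, in good characteristic, the hypothesis that $q$ be large from Lusztig's comparison theorem for induced character sheaves.
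\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finite field $\F_q$ of characteristic $p$ and a connected reductive group $\bG$ over it. Suppose that $\bg=\Lie\bG$ carries a non-degenerate invariant symmetric bilinear form $\langle-,-\rangle$ over $\F_q$. Nothing else is required of $p$ or $q$ unless we say so. Write $G$, $\fg$ and $\fg^{\nil}$ for the rational points of $\bG$, $\bg$ and the nilpotent cone $\bg^{\nil}$, and $C(\fg)$ for the complex functions on $\fg$. A non-trivial character $\psi:\F_q\to\C^\times$ determines the Fourier transform and the Weil index
\[
\hat f(X)=|\fg|^{-1/2}\sum_{Y\in\fg}\psi(\langle X,Y\rangle)f(Y),\qquad
\gamma(\fg)=|\fg|^{-1/2}\sum_{X\in\fg}e(X).
\]
Here $e(X)=\psi(\langle X,X\rangle/2)$ if $p$ is odd; the substitute for $p=2$ is given in \S\ref{ssec:gauss}. Let $\FC(\fg)$ be the space of $f\in C(\fg)^G$ such that $f$ and $\hat f$ are supported in $\fg^{\nil}$. By a \emph{cuspidal sheaf} we mean a simple $\bG$-equivariant perverse sheaf on $\bg^{\nil}$ whose proper parabolic restrictions all vanish.

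\begin{theorem}\label{thm:main}
Let $p$ and $q$ be arbitrary.
\begin{enumerate}
\item If $f\in C(\fg)$, not necessarily invariant, and $\hat f$ are both supported in $\fg^{\nil}$, then
\[
\hat f=\gamma(\fg)^{-1}f.
\]
\item If $\bG$ is semisimple, the characteristic functions of the Frobenius-stable cuspidal sheaves form a basis of $\FC(\fg)$. In particular, each of these sheaves has a Lusztig constant (a Fourier eigenvalue), and it equals $\gamma(\fg)^{-1}$.
\end{enumerate}
\end{theorem}

The eigenvalue formula is the cuspidal case of a statement about all invariant functions. For a Levi subgroup $\bM$ defined over $\F_q$, not necessarily of a rational parabolic subgroup, we construct a \emph{geometric induction} $I_M^G:C(\fm)^M\to C(\fg)^G$ in every characteristic. When $p$ is good, there is also Letellier's Deligne--Lusztig induction $\cR_M^G$, which is transported from the group by a Springer isomorphism~\cite{Let05}. Put $\varepsilon_{\bG}=(-1)^{\operatorname{rank}_{\F_q}\bG}$.

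\begin{theorem}\label{thm:ind}\leavevmode
\begin{enumerate}
\item For all $p$ and $q$, and all $f\in C(\fm)^M$, we have
\[
\widehat{I_M^Gf}=\varepsilon_{\bG}\varepsilon_{\bM}\,I_M^G\hat f .
\]
\item If $p$ is good for $\bG$, then $I_M^G=\cR_M^G$. Hence Letellier's conjecture \cite[p.~2, Conjecture (*)]{Let05} holds for every good $p$ and every $q$.
\end{enumerate}
\end{theorem}

Liu, Hsin and Tsai~\cite{LHT26} proved Theorem~\ref{thm:main}(1) for invariant $f$ and $p>3(h-1)$, where $h$ is the Coxeter number; for $E_8$ this means $p\ge 89$. Their proof uses $p$-adic endoscopy, and their formula unifies computations of Kawanaka~\cite{Kaw86}, Digne--Lehrer--Michel~\cite{DLM97} and Waldspurger~\cite{Wal01}. They deduced Letellier's conjecture under the same bound. Hsin~\cite[\S2]{Hsi26} reports that Tsai has since replaced the bound by the condition that $p$ be odd and very good, in a setting where $q$ is assumed large. We have not seen that argument, and it may overlap with our \S\ref{ssec:null}. The Fourier invariance of cuspidal sheaves goes back to Lusztig~\cite{Lus87} for large $p$. Letellier~\cite{Let05} developed geometric induction for a class of good primes.

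The restriction on $q$ comes from Lusztig's comparison of Deligne--Lusztig induction with the induction of character sheaves~\cite{Lus90}. Shoji removed it for groups with connected centre, and Geck~\cite{Gec26} records it as remaining in general, for instance for $\SL_n$ and $\mathrm{Sp}_{2n}$. We remove it for good $p$ in Proposition~\ref{prop:allq}, using congruences of the kind found by Cotner~\cite{Cot26} and Geck~\cite{Gec26}.

Our starting point is a finite version of an argument of Rallis and Schiffmann~\cite[\S8]{RS07}, based on a relation in the Weil representation~\cite{Wei64}. It determines the Fourier transform of any function which lives, together with its transform, on the null cone of a quadratic form. For odd $p$ it gives Theorem~\ref{thm:main}(1) at once. We apply it a second time, to the integral kernel of the induction map, and this produces the sign in Theorem~\ref{thm:ind} with no computation of Frobenius actions. Most of the work lies in controlling cuspidal sheaves at bad primes (Section~\ref{sec:cusp}) and in the comparison with the group (Section~\ref{sec:let}).

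\section{Weil indices in arbitrary characteristic}

Bold letters denote varieties over $\bar\F_q$. The corresponding italic or Gothic letters denote the fixed points of the Frobenius map $\Fr$. We write $gX$ for the adjoint action.

\subsection{Functions on a null cone}\label{ssec:null}
Let $V$ be a finite $\F_q$-vector space with a non-degenerate symmetric bilinear form. A \emph{Gaussian} on $V$ is an even function $e:V\to\C^\times$ such that
\[
e(X+Y)=e(X)e(Y)\psi(\langle X,Y\rangle).
\]
Its values are roots of unity. For odd $p$ the only Gaussian is $\psi(\langle X,X\rangle/2)$. For $p=2$ Gaussians exist, since a symmetric $2$-cocycle with values in $\C^\times$ is a coboundary, and they form a torsor under the characters of $V$. Set $\gamma(V)=|V|^{-1/2}\sum_X e(X)$. This number is multiplicative in orthogonal sums.

\begin{lemma}\label{lem:null}
We have $|\gamma(V)|=1$. If $f\in C(V)$ and $\hat f$ are supported in $\{X: e(X)=1\}$, then $\hat f=\gamma(V)^{-1}f$.
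\end{lemma}
\begin{proof}
The identity $\psi(\langle X,Y\rangle)=e(X)e(Y)\bar e(X-Y)$ gives, for any $f$,
\[
\widehat{\bar e}=\overline{\gamma(V)}\,e,\qquad \bar e\,\hat f=|V|^{-1/2}\,(ef)*\bar e .
\]
The first equation and the Plancherel formula show that $|\gamma(V)|=1$. Under our hypothesis the second reads $\hat f=|V|^{-1/2}f*\bar e$. Its Fourier transform is $\hat{\hat f}=\overline{\gamma(V)}\,e\hat f=\gamma(V)^{-1}\hat f$, and the Fourier transform is injective.
\end{proof}

\subsection{Gaussians on reductive Lie algebras}\label{ssec:gauss}
Let $\bT$ be a maximal torus with simple roots $\alpha_1,\dots,\alpha_m$. Put $a_{ij}=\alpha_i(\alpha_j^\vee)$ and $\det(\bG)=\det(a_{ij})$. Let $h_\alpha=d\alpha^\vee(1)$, and normalise root subgroups and root vectors so that $u_\alpha(a)x_{-\alpha}=x_{-\alpha}+ah_\alpha-a^2x_\alpha$. Weight spaces are orthogonal unless their weights are opposite. So the form is non-degenerate on $\bt$, and $c_\alpha=\langle x_\alpha,x_{-\alpha}\rangle$ is non-zero. By invariance,
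\begin{equation}\label{eq:coroot}
\langle h_\alpha,t\rangle=c_\alpha\,d\alpha(t)\qquad(t\in\bt).
\end{equation}
Abbreviating $h_i=h_{\alpha_i}$ and $c_i=c_{\alpha_i}$, we get $c_ia_{ij}=c_ja_{ji}$. It follows that $p$ is \emph{non-special}: it is not the ratio of the squared lengths of two roots in one irreducible component.

Let $Z(\bg)=\bg^{\bG}=\bigcap_i\ker d\alpha_i\subseteq\bt$. Let $\bg'$ be the span of all vectors $gX-X$; it is also the span of the $h_i$ and the $x_\alpha$.

\begin{lemma}\label{lem:quad}
There is a unique quadratic form $Q$ on $\bg'$ with polar form $\langle-,-\rangle$ such that
\[
\delta(g,X):=Q(gX-X)+\langle gX-X,X\rangle
\]
vanishes for all $g\in\bG$ and $X\in\bg$. It is defined over $\F_q$.
\end{lemma}
\begin{proof}
Uniqueness is clear and implies rationality. For odd $p$ take $Q(X)=\langle X,X\rangle/2$. Let $p=2$. The $c_i$ are then constant on each component of the Dynkin diagram, and there are odd integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. We claim that
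\[
Q_0\Bigl(\sum n_ih_i\Bigr)=\sum_ic_in_i^2+\sum_{i<j}c_ia_{ij}n_in_j
\]
is well defined. The polar form of the right side is the pull-back of $\langle-,-\rangle$. So it suffices to show that the right side vanishes on a spanning set of the linear relations among the $h_i$. Such a set is given by the integer vectors $(n_i)$ with $\sum n_i\alpha_i^\vee=2\nu$ for some $\nu\in X_*(\bT)$. Summing over one component, we have in $\Z$
\[
\sum_id_in_i\alpha_i(\nu)=\sum_id_in_i^2+\sum_{i<j}d_ia_{ij}n_in_j.
\]
Hence the value in question is $\sum_ic_in_i\alpha_i(\nu)=\langle\sum n_ih_i,d\nu(1)\rangle=0$, as claimed.

Define $Q(t+\sum y_\alpha x_\alpha)=Q_0(t)+\sum_{\alpha>0}c_\alpha y_\alpha y_{-\alpha}$. Direct expansion shows that $\delta(gg',X)=\delta(g,g'X)+\delta(g',X)$ and that $\delta(g,-)$ is additive. We may therefore assume that $X$ has weight $\beta$, and that $g\in\bT$ or $g=u_\alpha(a)$ with $\pm\alpha$ simple. The first case is trivial. In the second, the $\bT$-invariance of $Q$ shows that $\delta(g,X)=0$ unless $2\beta+j\alpha=0$ for some $j\ge1$, that is, unless $\beta=-\alpha$. Finally $\delta(u_\alpha(a),x_{-\alpha})=a^2(Q_0(h_\alpha)-c_\alpha)=0$.
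\end{proof}

We fix a Gaussian $e$ on $\fg$ which extends $\psi\circ Q$. For $p=2$ this is possible because characters of $\fg'$ extend to $\fg$, and there is no choice to make if $Z(\bg)=(\bg')^\perp$ is zero. Weil indices of non-degenerate subspaces of $\fg$ are formed with the restriction of $e$. The conditions $Y-X\in\bg'$ and $Q(Y-X)+\langle Y-X,X\rangle=0$ are closed in $Y$, so Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:closure}
e(X)=e(Y)\qquad\text{for }X,Y\in\fg\text{ with }Y\in\overline{\bG X}.
\end{equation}

\subsection{Weil indices for Levi subalgebras}

\begin{lemma}\label{lem:levi}
If $\bL$ is a $\Fr$-stable Levi subgroup, then $\gamma(\fg)=\varepsilon_{\bG}\varepsilon_{\bL}\gamma(\fl)$.
\end{lemma}
\begin{proof}
The normalised Gauss sum of a non-degenerate quadratic form of even dimension is $1$ if $\Fr$ preserves each of the two families of maximal totally singular subspaces, and $-1$ otherwise. Two such subspaces belong to the same family exactly when their intersection has even codimension in them. Take a $\Fr$-stable maximal torus $\bT\subseteq\bL$ and a Borel subalgebra $\bt\oplus\bn$. Then $\bn$ is maximal totally singular in $\bt^\perp\subseteq\bg'$, so
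\[
\gamma(\fg)/\gamma(\ft)=(-1)^{\dim\bn/(\bn\cap\Fr\,\bn)}=\varepsilon_{\bG}\varepsilon_{\bT}.
\]
In the same way $\gamma(\fl)/\gamma(\ft)=\varepsilon_{\bL}\varepsilon_{\bT}$.
\end{proof}

\begin{remark}\label{rem:values}
An even lattice of odd determinant $D$ prime to $p$ gives a split quadratic space over $\F_q$ exactly when the Jacobi symbol $\qd{q}{D}$ is $1$. For split groups we thus obtain, for all admissible $p$ including $2$,
\[
\gamma(E_8)=1,\qquad\gamma(G_2)=\gamma(E_6)=\qd{q}{3},\qquad\gamma(\mathfrak{sl}_n)=\qd{q}{n}\quad(n\text{ odd}).
\]
The last value differs by the factor $\qd{n}{q}$ from the one printed in \cite[\S2.4]{LHT26}.
\end{remark}

\section{Cuspidal sheaves and the induction kernel}\label{sec:cusp}

Identify $\Ql$ with $\C$, and write $\chi_A$ for the characteristic function of a Weil complex $A$. We use the following facts, valid in any characteristic. The connected centraliser $\bG_s$ of a semisimple $s\in\bg$ is reductive of maximal rank, with Lie algebra $\ker\ad s$, and every nilpotent element is conjugate into $\bn$ \cite[9.1, 13.19, 14.26]{Bor91}. There are finitely many nilpotent orbits, and the maps $\bg_{\ssc}\to\bg\to\bg_{\ad}$ are bijective on nilpotent cones \cite[2.7, 2.8]{Jan04}. Here $\bG_{\ssc}$ is the simply connected cover of the derived group.

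For a parabolic subgroup $\bP=\bL\bU$, let $\Res_{\bP}$ be parabolic restriction. The stalk of $\Res_{\bP}A$ at $y\in\bl$ is $R\Gamma_c(y+\bu,A)$. On equivariant derived categories its right adjoint is parabolic induction $\Ind_{\bP}$. Since $\bu^\perp=\Lie\bP$, both functors commute with the Fourier--Deligne transform $\FD$, by \cite[\S1.2]{Lau87}.

\subsection{Two geometric lemmas}

\begin{lemma}\label{lem:slice}
Let $\bH=\bG_s$, and let $\bP=\bL\bU$ be the parabolic subgroup of $\bG$ attached to a cocharacter of $\bH$. Let $\Sigma\subseteq\bl\cap\bh$ be a subvariety with $\bG_{y_s}\subseteq\bH$ for all $y\in\Sigma$. Then the action map
\[
\bU\times^{\bU\cap\bH}(\Sigma+\bu\cap\bh)\longrightarrow\Sigma+\bu
\]
is an isomorphism.
\end{lemma}
\begin{proof}
We may enlarge $\Sigma$ to the open set of all $y\in\bl\cap\bh$ with $\ad y$ invertible on $\bg/\bh$. For $v\in\bu\cap\bh$, the operator $\ad(y+v)$ is invertible on $\bu/\bu\cap\bh$, so the map is \'etale. Filter $\bU$ by the weights of the cocharacter. An element of $\bU_{\ge i}$ with image $\xi\in\bu_i$ moves every point of $y+\bu$ by $[\xi,y]$ modulo $\bu_{>i}$. The component in $\bu_i/\bu_i\cap\bh$ can therefore be removed, by a $\xi$ which is unique modulo $\bh$. Induction on $i$ shows that the map is bijective.
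\end{proof}

\begin{lemma}\label{lem:ula}
Let $S$ be smooth and connected, $\pi:\cX\to Y\times S$ proper, and $\cE$ a simple perverse sheaf of geometric origin on $\cX$. Suppose that $(\cX,\cE)$ is covered by open sets which are products with $S$, with $\cE$ constant along $S$. If $\pi$ is finite over a dense open $S^\circ\subseteq S$, then $\pi_!\cE$ is a semisimple perverse sheaf, equal to the intermediate extension of its restriction to $Y\times S^\circ$.
\end{lemma}
\begin{proof}
The complex $\cE$ is locally acyclic over $S$ \cite[Th.\ finitude, 2.16]{Del77}. So is its proper direct image, and so is any direct summand of the latter. A locally acyclic complex which vanishes on the generic fibre is zero. By the decomposition theorem, $\pi_!\cE$ is a sum of shifted simple perverse sheaves, and none of them vanishes over $S^\circ$. Since $\pi_!\cE$ is perverse there, no shifts occur.
\end{proof}

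\subsection{Cuspidal complexes}
Call a $\bG_{\ssc}$-equivariant complex $A$ on $\bg$ \emph{cuspidal} if $\Res_{\bP}A=0$ for all $\bP\ne\bG$. In large characteristic, part (1) below is due to Lusztig~\cite{Lus87}; see also Mirkovi\'c~\cite{Mir04}. At a bad prime $\bG_s$ need not be a Levi subgroup. We get around this by proving (1) and (2) together.

\begin{proposition}\label{prop:cusp}
Let $\bG$ be any connected reductive group for which $p$ is non-special, and let $A\ne0$ be a cuspidal complex on $\bg$. Then
\begin{enumerate}
\item $A$ is supported in $Z(\bg)+\bg^{\nil}$;
\item $p$ does not divide $\det(\bG)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the number of roots. The hypothesis on $p$ passes to root subsystems.

(1) Let $A_X\ne0$, $s=X_s$ and $\bH=\bG_s$. We claim that $A|_{s+\bh^{\nil}}$, extended by zero, is cuspidal on $\bh$. A proper parabolic subgroup of $\bH$ has the form $\bP\cap\bH$, with $\bP\ne\bG$ as in Lemma~\ref{lem:slice}. Let $y\in\bl\cap\bh$. If $y+\bu\cap\bh$ meets $s+\bh^{\nil}$, then it is contained in it and $y_s=s$. By Lemma~\ref{lem:slice} and $\bU$-equivariance, $R\Gamma_c(y+\bu\cap\bh,A)$ is then a shift of $R\Gamma_c(y+\bu,A)=0$. This proves the claim.

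Suppose $\bH\ne\bG$. By induction $p\nmid\det(\bH)$. So the differentials of the simple roots of $\bH$ are independent, and $Z(\bh)$ is the Lie algebra of the torus $Z(\bH)^\circ$. The centraliser of this torus is connected and fixes $s$, so it equals $\bH$. Thus $\bH$ is the Levi factor of a proper parabolic subgroup $\bH\bU$. By Lemma~\ref{lem:slice}, $X+\bu$ is a free $\bU$-orbit. Hence $R\Gamma_c(X+\bu,A)$ is a shift of $A_X\neq0$, a contradiction.

(2) Restrict $A$ to a suitable $s+\bg^{\nil}$ with $s\in Z(\bg)$, translate by $-s$, and pull back to $\bg_{\ssc}^{\nil}$. This gives a non-zero cuspidal complex $A_1$ on $\bg_{\ssc}$ with nilpotent support. Over $\Q$ there is an invariant form with $c_\alpha=1$ for long roots and $c_\alpha$ the ratio of squared lengths for short roots. By \eqref{eq:coroot}, and since $p$ is non-special, it reduces to a perfect pairing, so that
\begin{equation}\label{eq:dual}
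\bg_{\ssc}^*\cong\bg_{\ad}.
\end{equation}
The complex $\FD(A_1)$ on $\bg_{\ad}$ is cuspidal, and $Z(\bg_{\ad})=0$. By (1) for $\bG_{\ad}$, it is supported in $\bg_{\ad}^{\nil}\subseteq\bg_{\ad}'$. Therefore the support of $A_1$ is stable under translation by $(\bg'_{\ad})^\perp=Z(\bg_{\ssc})$. This support is nilpotent, so $Z(\bg_{\ssc})=0$. That says that the Cartan matrix is invertible modulo $p$.
\end{proof}

We return to our group $\bG$ with its form. A \emph{cuspidal datum} is a Levi subgroup $\bL$ together with a cuspidal sheaf $\scC$ on $\bl^{\nil}$. Put $\bz=Z(\bl)$. As $p\nmid\det(\bL)$, we have an orthogonal decomposition
\[
\bl=\bz\oplus\bl',\qquad\bz=\Lie Z(\bL)^\circ,\qquad\bl'=\Lie[\bL,\bL],\qquad Z(\bl')=0.
\]
The transform $\FD(\scC)$, taken on $\bl'$, is a cuspidal complex. By Proposition~\ref{prop:cusp}(1),
\begin{equation}\label{eq:FDcusp}
\FD(\scC)\text{ is again a cuspidal sheaf, supported in }\bl^{\nil}.
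\end{equation}

\begin{lemma}\label{lem:reg}
For a cuspidal datum, the open set $\bz_{\reg}=\{z\in\bz:\bG_z=\bL\}$ is non-empty.
\end{lemma}
\begin{proof}
Otherwise, for generic $z\in\bz$, choose a Levi subgroup $\bH$ of $\bG_z$ which has $\bL$ as a maximal proper Levi subgroup. The differentials of the simple roots of $\bH$ vanish on $\bz$, so they are linearly dependent. By \eqref{eq:coroot}, so are the corresponding $h_\alpha$. Consider the coroot lattice of $\bH$, the cocharacter lattice of $[\bH,\bH]$, and the coweight lattice. The two dependences show that both successive indices are divisible by $p$. Thus $p^2\mid\det(\bH)$.

Let $\bH_1$ be the simple factor of $\bH_{\ssc}$ which contains the extra simple root, and $\bL_1\subset\bH_1$ the preimage of $\bL$. Since $p\nmid\det(\bL)$, we have $p^2\mid\det(\bH_1)$. So either $\bH_1=\SL_n$ with $p^2\mid n$, or $p=2$ and $\bH_1$ has type $D_n$ with $n\ge4$. In both cases the simple factors of $[\bL_1,\bL_1]$ are groups $\SL_a$ with $p\nmid a$.

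The centre of $\bL_1$ acts on $\scC$ through its component group. The sheaf $\scC$ is an external product of cuspidal sheaves for the simple factors, so the centre of each $\SL_a$ acts faithfully on it: apply \cite[10.3]{Lus84} via $X\mapsto1+X$. In type $D_n$ this is absurd, because $\pi_0Z(\bL_1)$ is a quotient of $Z(\bH_1)(\bar\F_2)=1$. In type $A$ we have $\bL_1=\mathrm S(\GL_a\times\GL_b)$, and the order of $\pi_0Z(\bL_1)$ divides $\gcd(a,b)$. Hence $a=b$, and $n=2a$ is not divisible by $p^2$, a contradiction.
\end{proof}

\subsection{The induction kernel}\label{ssec:kernel}
The following is Lusztig's construction \cite[\S4]{Lus84} with the central variable retained. For a torus it is the analogue of the sheaf studied by Hotta and Kashiwara~\cite{HK84}. Given a cuspidal datum and a parabolic subgroup $\bP=\bL\bU$, set
\[
\cX_{\bP}=\bG\times^{\bP}(\bz+\bl^{\nil}+\bu),\qquad\cX_{\bL}=\bG\times^{\bL}(\bz_{\reg}+\bl^{\nil}).
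\]
The map $\pi:\cX_{\bP}\to\bg\times\bz$, $[g,z+n+v]\mapsto(g(z+n+v),z)$, is proper. By Lemma~\ref{lem:slice}, the part of $\cX_{\bP}$ above $\bz_{\reg}$ is $\cX_{\bL}$. There $\pi$ is finite, since $\bL$ has finite index in $Z_{\bG}(z)$ for regular $z$.

The unshifted pull-back of $\scC$ descends to a complex $\tilde\scC$ on $\cX_{\bP}$, and $\tilde\scC[d]$ is simple perverse for $d=\dim\bz+2\dim\bU$. Put
\[
\cK=\pi_!\tilde\scC .
\]
Locally over $\bG/\bP$, the pair $(\cX_{\bP},\tilde\scC)$ is a product with $\bz$. By Lemmas~\ref{lem:ula} and~\ref{lem:reg}, $\cK[d]$ is the intermediate extension of its restriction to $\bg\times\bz_{\reg}$. That restriction is defined by $\cX_{\bL}$ alone, so $\cK$ is canonically independent of $\bP$.

Suppose now that $\bL$ is $\Fr$-stable and that $\scC$ has a Weil structure. Then $\cK$ inherits one from $\cX_{\bL}$. Let $k=k^{\bG}=\chi_{\cK}$, a function on $\fg\times\fz$. Let $C_{\cusp}(\fl)\subseteq C(\fl)^L$ be the span of the functions $\phi\otimes\chi_{\scC}$ on $\fz\oplus\fl'$, where $\phi\in C(\fz)$ and $\scC$ runs over the $\Fr$-stable cuspidal sheaves. (It is zero if there are none.) The $\chi_{\scC}$ are linearly independent, so we may define
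\[
I_L^G:C_{\cusp}(\fl)\to C(\fg)^G,\qquad I_L^G(\phi\otimes\chi_{\scC})(X)=\sum_{z\in\fz}k(X,z)\phi(z).
\]

\begin{lemma}\label{lem:descent}
For $s\in\fz$, $\bH=\bG_s$ and $X\in\fg$, we have
\[
k^{\bG}(X,s)=|H|^{-1}\sum_{g\in G,\ g^{-1}X_s=s}k^{\bH}(g^{-1}X_n,0).
\]
\end{lemma}
\begin{proof}
Let $S=\{z\in\bz:\bG_z\subseteq\bH\}$, an open neighbourhood of $s$. Over $S$, Lemma~\ref{lem:slice} identifies $\cX_{\bP}$ with $\bG\times^{\bH}\cX_{\bP\cap\bH}$. So over $S$, the complex $\cK$ is the direct image with compact support of the complex on $(\bG\times^{\bH}\bh)\times S$ induced by the kernel for $\bH$. Over $\bz_{\reg}$ this isomorphism comes from the identity of $\cX_{\bL}$ and respects the Weil structures. It then does so everywhere, as $\cK[d]$ is an intermediate extension. The trace formula and Lang's theorem give
\[
k^{\bG}(X,s)=|H|^{-1}\sum_{g\in G,\ g^{-1}X\in\fh}k^{\bH}(g^{-1}X,s).
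\]
The construction for $\bH$ is invariant under translation by $(s,s)$. Hence $k^{\bH}(Y,s)=k^{\bH}(Y-s,0)$, and this vanishes unless $Y-s$ is nilpotent.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:ind}(1)}\label{sec:proof}

\subsection{The eigenvalue}
If $X$ is nilpotent, then $0\in\overline{\bG X}$, so $e(X)=1$ by \eqref{eq:closure}. Theorem~\ref{thm:main}(1) now follows from Lemma~\ref{lem:null}. The same reasoning applies to the kernel.

\begin{proposition}\label{prop:commute}
The Fourier transform preserves $C_{\cusp}(\fl)$, and $\widehat{I_L^Gf}=\varepsilon_{\bG}\varepsilon_{\bL}I_L^G\hat f$ for $f\in C_{\cusp}(\fl)$.
\end{proposition}
\begin{proof}
Give $\fg\oplus\fz$ the form $\langle X,X'\rangle-\langle z,z'\rangle$ and the Gaussian $e(X)\bar e(z)$. Its Weil index is $\gamma(\fg)\gamma(\fz)^{-1}$. If $(X,z)$ is in the image of $\pi$, then $X$ is conjugate into $z+\bn$ for a suitable $\bn$, so $z\in\overline{\bG X}$. By \eqref{eq:closure}, the Gaussian is $1$ at all rational points of this image.

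The complex $\cK$ is supported in the image of $\pi$, and we claim that $\FD(\cK)$ is too. Up to shift, its stalk at $(X',z')$ is
\[
R\Gamma_c\bigl(\cX_{\bP},\ \tilde\scC\otimes\cL_\psi(\langle z+n+v,g^{-1}X'\rangle-\langle z,z'\rangle)\bigr),
\]
where $\cL_\psi$ is the Artin--Schreier sheaf. If it is non-zero, then some fibre of $\cX_{\bP}\to\bG/\bP$ has non-zero cohomology. By the K\"unneth formula, that cohomology is a tensor product of three factors, for $\bu$, $\bz$ and $\bl^{\nil}$. The first vanishes unless $g^{-1}X'=z''+n''+v''\in\bz\oplus\bl'\oplus\bu$. The second then vanishes unless $z''=z'$. The third is a shift of $\FD(\scC)_{n''}$, which vanishes unless $n''$ is nilpotent, by \eqref{eq:FDcusp}. This proves the claim.

Lemma~\ref{lem:null} now gives $\hat k=\gamma(\fg)^{-1}\gamma(\fz)k$. The operator with kernel $\hat k$ sends $\hat\phi$ to the Fourier transform of $I_L^G(\phi\otimes\chi_{\scC})$. So for $f=\phi\otimes\chi_{\scC}$,
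\[
\widehat{I_L^Gf}=\gamma(\fg)^{-1}\gamma(\fz)\,I_L^G(\hat\phi\otimes\chi_{\scC}).
\]
By \eqref{eq:FDcusp} and Lemma~\ref{lem:null}, $\hat f=\gamma(\fl')^{-1}\hat\phi\otimes\chi_{\scC}$. Since $\gamma(\fz)\gamma(\fl')=\gamma(\fl)$, we conclude by Lemma~\ref{lem:levi}.
\end{proof}

\subsection{Decomposition of the invariant functions}
Form the space of coinvariants
\[
D(G)=\Bigl(\bigoplus_{\bL}C_{\cusp}(\fl)\Bigr)_G,
\]
where $\bL$ runs over all $\Fr$-stable Levi subgroups. Let $D_0(G)$ be the subspace spanned by the $\delta_0\otimes\chi_{\scC}$, where $\delta_z$ denotes the indicator function of $z$. The next proof adapts the method of \cite[II, \S10]{Lus85}.

\begin{proposition}\label{prop:decomp}
The maps $I_L^G$ induce isomorphisms $D_0(G)\cong C(\fg^{\nil})^G$ and $D(G)\cong C(\fg)^G$.
\end{proposition}
\begin{proof}
\emph{Step 1.} For a cuspidal datum, let $K_{\bL,\scC}$ be the direct image of $\cK[d]$ on $\bg$, that is, $\Ind_{\bP}(\Ql[\dim\bz]\boxtimes\scC)$. The projection from the image of $\pi$ to $\bg$ is proper with finite fibres. Therefore $K_{\bL,\scC}$ is a semisimple perverse sheaf, and it is the intermediate extension of its restriction to
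\[
Y_{\bL}=\{X\in\bg:\bG_{X_s}\text{ is conjugate to }\bL\}.
\]
The map $\cX_{\bL}\to Y_{\bL}$ is a Galois covering with group $N_{\bG}(\bL)/\bL$, followed by a finite bijective morphism. Hence
\begin{equation}\label{eq:hom}
\Hom(K_{\bL_1,\scC_1},K_{\bL,\scC})=\bigoplus_{\bL n\,:\ n\bL_1n^{-1}=\bL}\Hom(\scC_1,n^*\scC).
\end{equation}
We call the non-zero elements of the summands \emph{homogeneous}. They are the isomorphisms induced by conjugating the data. In particular, the sheaves attached to non-conjugate data have no common summand.

\emph{Step 2.} The simple summands of the various $K_{\bL,\scC}$ are exactly the $\FD(A)$, for $A$ a simple equivariant perverse sheaf on $\bg^{\nil}$. Indeed, $\FD(\Ind_{\bP}\scC)\cong K_{\bL,\FD(\scC)}$, so $\Ind_{\bP}\scC$ is a semisimple perverse sheaf on $\bg^{\nil}$. It remains to see that every $A$ occurs in one of these.

Take $\bP$ minimal with $\Res_{\bP}A\ne0$. By Braden's theorems~\cite{Bra03}, $\Res_{\bP}$ preserves purity and is right adjoint to $\Ind_{\bP^-}$, where $\bP^-$ is opposite to $\bP$. So $\Res_{\bP}A$ is, as a complex, a sum of shifted simple perverse sheaves, and they are cuspidal by minimality. Let $a\le b$ be its extreme perverse degrees. Adjunction gives non-zero maps
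\[
A\to\Ind_{\bP}\scC[-b],\qquad\Ind_{\bP^-}\scC'[-a]\to A,
\]
with $\scC,\scC'$ cuspidal sheaves. Thus $b\le0\le a$, so $b=0$ and $A$ is a summand of $\Ind_{\bP}\scC$.

\emph{Step 3.} The $\chi_A$, for $\Fr$-stable $A$, form a basis of $C(\fg^{\nil})^G$. Let $D_1(G)\subseteq D(G)$ be spanned by the $1\otimes\chi_{\scC}$. By Proposition~\ref{prop:commute}, the first assertion amounts to saying that $D_1(G)$ maps isomorphically onto the span of the $\chi_{\FD(A)}$. By Steps 1 and 2, we may check this for one $\Fr$-stable $\bG$-conjugacy class of cuspidal data at a time. Let $K$ be the sheaf attached to a member of the class, and let $D_K\subseteq D_1(G)$ be the summand belonging to the class.

Let $E$ be the quotient of $\Hom(\Fr^*K,K)$ by the span of the elements $a\varphi-\varphi\Fr^*(a)$ with $a\in\End K$. Since $K$ is semisimple, taking the trace function $\chi_{K,\varphi}$ identifies $E$ with the span of the characteristic functions of the $\Fr$-stable simple summands of $K$.

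Let $\varphi:\Fr^*K\to K$ be homogeneous. By Lang's theorem in $\bG$, it is conjugate to the Weil structure coming from a $\Fr$-stable cuspidal datum with Weil structure. By Lang's theorem in $\bL$, that datum with its Weil structure is unique up to $G$-conjugacy. Let $\mu(\varphi)\in D_K$ be the class of its function $1\otimes\chi_{\scC}$. By \eqref{eq:hom}, $\mu$ extends linearly, and it is onto. For homogeneous $a$ we have $\mu(a\varphi\Fr^*(a)^{-1})=\mu(\varphi)$, so $\mu$ factors through $E$. The composite $E\to D_K\to C(\fg)^G$ is $\varphi\mapsto\chi_{K,\varphi}$. It follows that $D_K$ maps isomorphically onto the required span.

\emph{Step 4.} Both $D(G)$ and $C(\fg)^G$ split according to the $G$-orbits of semisimple elements $s\in\fg$. Put $\bH=\bG_s$. If $(\bL,\scC)$ is a cuspidal datum of $\bH$, then $s\in\Lie Z(\bL)^\circ$. So the centraliser of $Z(\bL)^\circ$ in $\bG$ lies in $\bH$, and $\bL$ is a Levi subgroup of $\bG$. Thus the cuspidal data of $\bH$ are those of $\bG$ with $s\in\bz$, and the $s$-part of $D(G)$ is the space of $Z_G(s)$-coinvariants of $D_0(H)$. The $s$-part of $C(\fg)^G$ is $C(\fh^{\nil})^{Z_G(s)}$. By Lemma~\ref{lem:descent}, the map between them is the isomorphism of Step 3 for $\bH$, followed by summation over $Z_G(s)/H$. It is therefore bijective.
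\end{proof}

\subsection{End of the proofs}
Let $\bG$ be semisimple. The functions $\chi_{\scC}$ with $\bL=\bG$ are linearly independent, and they lie in $\FC(\fg)$ by \eqref{eq:FDcusp}. Now let $\bL\ne\bG$ and $\eta=I_L^G(\delta_0\otimes\chi_{\scC})$. On $\fg^{\nil}$ the functions $\eta$ and $I_L^G(1\otimes\chi_{\scC})$ agree. By Proposition~\ref{prop:commute}, the restriction of $\hat\eta$ to $\fg^{\nil}$ is therefore $|\fz|^{-1/2}\eta$ times a scalar of modulus $1$. For $f\in\FC(\fg)$, the Hermitian products satisfy
\[
|(f,\eta)|=|(\hat f,\hat\eta)|=|\fz|^{-1/2}|(f,\eta)|.
\]
Since $\fz\ne0$, the space $\FC(\fg)$ is orthogonal to all such $\eta$. By Proposition~\ref{prop:decomp}, any $f\in\FC(\fg)$ is a combination of the $\chi_{\scC}$ with $\bL=\bG$, plus a combination $f_1$ of functions $\eta$. Then $f_1\in\FC(\fg)$ is orthogonal to itself, so $f_1=0$. This proves Theorem~\ref{thm:main}(2).

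Let $\bG$ be reductive again, and $\bM$ a $\Fr$-stable Levi subgroup. We define geometric induction to be the composite
\[
I_M^G:C(\fm)^M\cong D(M)\longrightarrow D(G)\cong C(\fg)^G.
\]
It is the unique linear map with $I_M^GI_L^M=I_L^G$ on $C_{\cusp}(\fl)$ for all $\Fr$-stable Levi subgroups $\bL\subseteq\bM$. Proposition~\ref{prop:commute}, applied to $\bG$ and to $\bM$, proves Theorem~\ref{thm:ind}(1). \qed

\begin{remark}
The bad primes are not vacuous. For $G_2$ with $q$ even, there are seven $G$-orbits in $\fg^{\nil}$ \cite[Chapter~22]{LS12}. In Proposition~\ref{prop:decomp} the tori contribute six dimensions, and the Levi subgroups of type $A_1$ contribute none, by Proposition~\ref{prop:cusp}(2). So $\FC(\fg)$ is a line, with Fourier eigenvalue $\qd{q}{3}$.
\end{remark}

\section{On the conjectures of Letellier}\label{sec:let}

Until Corollary~\ref{cor:twist} we assume that $p$ is good for $\bG$. Then every $\bG_s$ is a Levi subgroup. The Deligne--Lusztig induction $R_L^G$ of class functions does not depend on the parabolic subgroup: this follows from the Mackey formula, which holds unless $q=2$ and there is a factor of type $E$~\cite{BM11}.

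\subsection{Lusztig's comparison theorem for all \texorpdfstring{$q$}{q}}
Let $A$ be a cuspidal character sheaf, with a Weil structure, on a $\Fr$-stable Levi subgroup $\bL$. Let $K$ be the induced perverse sheaf on $\bG$, with the Weil structure it inherits as an intermediate extension. Lusztig \cite[Theorem~1.14, Proposition~9.2]{Lus90} proved that
\begin{equation}\label{eq:lusztig}
\chi_K=R_L^G(\chi_A)
\end{equation}
whenever $q$ exceeds a constant depending only on the root datum.

\begin{proposition}\label{prop:allq}
For good $p$, the identity \eqref{eq:lusztig} holds for every $q$.
\end{proposition}

The congruence \eqref{eq:cong} below is a form of Cotner's theorem that Lusztig induction commutes with base change \cite[Theorem~1.2]{Cot26}; we include a direct proof. Geck \cite[\S\S3--4]{Gec26} brought that theorem and the congruence for characteristic functions to bear on \eqref{eq:lusztig}, through a conjectural exact identity for the Glauberman correspondence. What we add is that the congruences alone suffice, once the prime is allowed to vary.

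\begin{proof}
Over $\F_{q^r}$, induction is given by
\[
f\longmapsto|\bL^{\Fr^r}|^{-1}\sum_{l\in\bL^{\Fr^r}}\Lambda_r(-,l)f(l),
\]
where $\Lambda_r(g,l)\in\Z$ is the Lefschetz number of $(g,l^{-1})$ on a Deligne--Lusztig variety. Let $r\nmid p|G|$ be a prime and $g\in G$. We claim that $\Lambda_r(g,-)$ is $\Fr$-invariant and that
\begin{equation}\label{eq:cong}
\Lambda_r(g,l)\equiv\Lambda_1(g,l)\pmod r\qquad(l\in L).
\end{equation}
Let $\sigma$ be the cyclic shift of $\bG^r$. With the Frobenius map $\sigma\Fr$, this group is the Weil restriction of $\bG_{\F_{q^r}}$. Induction is compatible with Weil restriction, and is independent of the parabolic subgroup. So $\Lambda_r$ may be computed on
\[
Y_r=\{x\in\bG^r:x^{-1}\sigma\Fr(x)\in\bU^r\}.
\]
This variety is $\sigma$-stable with $Y_r^\sigma=Y_1$, and $\sigma$ acts on $(\bG^r)^{\sigma\Fr}\cong\bG^{\Fr^r}$ as $\Fr^{-1}$. The invariance follows. Let $\tau_s$ and $\tau_u$ be the $p'$-part and the $p$-part of $\tau=(g,l^{-1})$. The order of $\tau$ is prime to $r$. Writing $\Lambda$ for Lefschetz numbers and using \cite[Theorem~3.2]{DL76} twice, we get
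\[
\Lambda(\tau,Y_r)\equiv\Lambda(\tau\sigma,Y_r)=\Lambda(\tau_u,Y_1^{\tau_s})=\Lambda(\tau,Y_1)\pmod r,
\]
which is \eqref{eq:cong}.

By cleanness \cite[V, 23.1]{Lus85}, $A$ is the extension by zero of a shifted irreducible local system with finite monodromy. Rescale the Weil structure so that all its Frobenius eigenvalues are roots of unity. The eigenvalues on the stalk $K_g$ are then algebraic numbers. They lie in $\Omega=\bar\Z[1/N]$ for some $N$, where $\bar\Z$ is the ring of algebraic integers. Denote characteristic functions over $\F_{q^r}$ by $\chi^{(r)}$. The function $\chi_A^{(r)}$ is $\Fr$-invariant and takes values in $\bar\Z$. At $\F_q$-points the eigenvalues are raised to the $r$-th power, so
\[
\chi_K^{(r)}(g)\equiv\chi_K(g)^r,\qquad\chi_A^{(r)}(l)\equiv\chi_A(l)^r\pmod{r\Omega}\qquad(l\in L).
\]

For large $r$, Lusztig's theorem over $\F_{q^r}$ gives
\[
|\bL^{\Fr^r}|\,\chi_K^{(r)}(g)=\sum_{l\in\bL^{\Fr^r}}\Lambda_r(g,l)\chi_A^{(r)}(l).
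\]
The $\Fr$-orbits in $\bL^{\Fr^r}\setminus L$ have length $r$. Modulo $r\Omega$, the equation thus becomes $|L|\chi_K(g)^r\equiv\sum_{l\in L}\Lambda_1(g,l)\chi_A(l)^r$. The $r$-th power map is a ring endomorphism of $\Omega/r\Omega$, so the algebraic number
\[
\Delta=|L|\chi_K(g)-\sum_{l\in L}\Lambda_1(g,l)\chi_A(l)
\]
satisfies $\Delta^r\in r\Omega$. But $\Delta$ does not depend on $r$. It has positive valuation above infinitely many primes, and so it is zero.
\end{proof}

\subsection{From the group to the Lie algebra}
Fix any Springer isomorphism $\omega:\bG_{\ssc}^{\uni}\to\bg_{\ssc}^{\nil}$, that is, an equivariant isomorphism defined over $\F_q$~\cite{Spr69}. It induces a bijection $\bG^{\uni}\to\bg^{\nil}$ and Springer isomorphisms for the Levi subgroups, all denoted by $\omega$.

Let $(\bL,\scC)$ be a $\Fr$-stable cuspidal datum with a Weil structure. By Proposition~\ref{prop:cusp}, $p$ is very good for $\bL$. The construction of \S\ref{ssec:kernel} can be carried out on the group \cite[\S4]{Lus84}, using the sheaf $\omega^*\scC$ and the map
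\[
\bG\times^{\bP}\bigl(Z(\bL)^\circ\,\bL^{\uni}\,\bU\bigr)\longrightarrow\bG\times Z(\bL)^\circ .
\]
Let $\kappa(g,z)$ be the resulting function. The map $\omega$ respects attracting sets of cocharacters, hence parabolic restriction. So $A=\Ql[\dim\bz]\boxtimes\omega^*\scC$ is a cuspidal character sheaf on $\bL$, by \cite[V, 23.1]{Lus85}. Up to the shift by $d$, the direct image of the kernel on $\bG$ is the sheaf $K$ induced from $A$, with its Weil structure. Proposition~\ref{prop:allq} gives
\begin{equation}\label{eq:kappa}
\kappa(u,1)=R_L^G(\chi_{\scC}\circ\omega)(u)\qquad(u\in G^{\uni}).
\end{equation}
Here and below, functions on $L^{\uni}$ are extended by zero. The values of $R_L^Gf$ on $G^{\uni}$ depend only on the values of $f$ on $L^{\uni}$.

\begin{lemma}\label{lem:log}
There is an equivariant morphism $\lambda:\bG_{\ssc}\to\bg_{\ad}$, defined over $\F_q$, which extends $\bG_{\ssc}^{\uni}\xrightarrow{\omega}\bg_{\ssc}^{\nil}\to\bg_{\ad}$.
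\end{lemma}
\begin{proof}
Let $R$ be the coordinate ring of $\bG_{\ssc}$ with the conjugation action. The ideal $J$ of the unipotent variety is generated by a regular sequence of invariant functions \cite[\S\S6, 8]{Ste65}. By \eqref{eq:dual}, $\bg_{\ad}$ is a sum of duals of Weyl modules. So $R\otimes\bg_{\ad}$ has a good filtration and no higher cohomology \cite[II.4.13, II.4.20, II.4.21]{Jan03}. The Koszul resolution gives $H^1(\bG_{\ssc},J\otimes\bg_{\ad})=0$. Hence restriction of equivariant morphisms to $\bG_{\ssc}^{\uni}$ is surjective. Being a linear map defined over $\F_q$, it is also surjective on rational points.
\end{proof}

\begin{lemma}\label{lem:compare}
We have $\kappa(u,1)=k(\omega(u),0)$ for all $u\in G^{\uni}$.
\end{lemma}
\begin{proof}
Take $\bG_{\ssc}$ as the acting group, and let $\tilde\bL\subseteq\bG_{\ssc}$ be the preimage of $\bL$. The kernel can be constructed on each of the four varieties
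\[
\bG\longleftarrow\bG_{\ssc}\xrightarrow{\ \lambda\ }\bg_{\ad}\longleftarrow\bg .
\]
Its base $S$ is the connected centre of the corresponding Levi subgroup, or the Lie algebra of that torus. As $p$ is very good for $\bL$, the arrows identify the unipotent or nilpotent varieties of the Levi subgroups, and we use $\scC$ on each. Let $\rho:Y\to Y'$ be one of the arrows, and mark the objects attached to $Y'$ by a prime. Then $\rho(S)\subseteq S'$. We claim:
\begin{itemize}
\item[($\dagger$)] There is a $\Fr$-stable open neighbourhood $S_0\subseteq S$ of the origin over which $\rho$ induces an isomorphism $\cX_{\bP}|_{S_0}\cong\cX'_{\bP}\times_{S'}S_0$. Under it $\tilde\scC'$ corresponds to $\tilde\scC\otimes\cL$, compatibly with Weil structures on $\cX_{\bL}$, where $\cL$ is a Weil local system of rank one on $S_0$ with trivial Frobenius action at the origin.
\end{itemize}
Granting this, $\rho$ sends regular points of $S_0$ to regular points, since regularity means having trivial stabiliser in $\bU$. Base change gives an isomorphism
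\[
(\rho\times1)_!(\cK\otimes\cL)\cong(1\times\rho)^*\cK'\qquad\text{on }Y'\times S_0 .
\]
Over the regular locus it is induced by the $\F_q$-morphism $\cX_{\bL}|_{S_0}\to\cX'_{\bL}$, so it respects the Weil structures there. By Lemma~\ref{lem:ula}, applied to $\cX'_{\bP}\times_{S'}S_0$, the right side is a shifted intermediate extension. So the Weil structures agree everywhere. Now take traces above the origin, where $\rho$ is a bijection between the unipotent or nilpotent varieties. The three resulting equalities prove the lemma.

For the two outer arrows, ($\dagger$) is immediate, with $S_0=S$ and $\cL$ trivial. Let $\rho=\lambda$. Choose a Borel subgroup $\bT\bN$ of $\bG_{\ssc}$ with $\bT\subseteq\tilde\bL$ and $\bU\subseteq\bN$, and put $\bB=\tilde\bL\cap\bT\bN$. A regular cocharacter contracts $\bN$ to $1$ and $\bn$ to $0$. By equivariance, for $z\in S$ the formula
\[
a_z(x)=\lambda(zx)-\lambda(z)
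\]
defines a $\bB$-equivariant map $\bN\to\bn$, and $a_1=\omega|_{\bN}$ is an isomorphism. Choose $S_0$ so that the differential of $a_z$ at $1$ is invertible for all $z\in S_0$. By the graded Nakayama lemma, $a:S_0\times\bN\to S_0\times\bn$ is an isomorphism. So is the induced map
\[
S_0\times(\tilde\bL\times^{\bB}\bN)\to S_0\times(\tilde\bL\times^{\bB}\bn).
\]
Since $p$ is very good for $\bL$, the two sides are proper and birational over the normal affine varieties $S_0\times\bL^{\uni}\bU$ and $S_0\times(\bl^{\nil}+\bu)$. Taking global functions, we see that $a$ is an isomorphism between the latter. This gives the isomorphism in ($\dagger$).

By equivariance, $a$ is compatible with the projections to $S_0\times\bL^{\uni}$ and $S_0\times\bl^{\nil}$, and it restricts to an $\tilde\bL$-equivariant $\F_q$-isomorphism between these. The products of $S_0$ with orbit closures are exactly the irreducible invariant closed subsets which dominate $S_0$. Therefore $a$ maps $S_0\times O$ onto $S_0\times\omega(O)$ for each unipotent class $O$. An irreducible equivariant local system on $S_0\times O$ is an external product. So the pull-back of $\Ql\boxtimes\scC$ has the form $\cL\boxtimes\cE$. Restricting to $z=1$ shows that $\cL$ has rank one and that we may take $\cE=\omega^*\scC$ as a Weil sheaf, with trivial Frobenius action on the stalk of $\cL$ at $1$. This proves ($\dagger$).
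\end{proof}

\subsection{The two conjectures}
Letellier's induction \cite[3.2.13]{Let05} is obtained by transcribing the character formula for $R_M^G$:
\[
\cR_M^Gf(X)=\frac1{|M|\,|G_{X_s}|}\sum_{\substack{g\in G\\ s=g^{-1}X_s\in\fm}}|M_s|\;R_{M_s}^{G_s}(f_s)\bigl(\omega^{-1}(g^{-1}X_n)\bigr),
\]
where $f_s(v)=f(s+\omega(v))$ for $v\in M_s^{\uni}$. It is transitive \cite[\S3.2]{Let05}.

\begin{proof}[Proof of Theorem~\ref{thm:ind}(2)]
Let $f=\delta_s\otimes\chi_{\scC}\in C_{\cusp}(\fl)$ and $\bH=\bG_s$. The definition reads
\[
\cR_L^Gf(X)=|H|^{-1}\sum_{g\in G,\ g^{-1}X_s=s}R_L^H(\chi_{\scC}\circ\omega)\bigl(\omega^{-1}(g^{-1}X_n)\bigr).
\]
By \eqref{eq:kappa} and Lemma~\ref{lem:compare} for $\bH$, the summand is $k^{\bH}(g^{-1}X_n,0)$. By Lemma~\ref{lem:descent}, the right side is $I_L^Gf(X)$. So $\cR_L^G=I_L^G$ on $C_{\cusp}(\fl)$, and likewise with $\bM$ in place of $\bG$. Transitivity gives $\cR_M^GI_L^M=I_L^G$ on $C_{\cusp}(\fl)$, and this property characterises $I_M^G$.
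\end{proof}

Letellier's second conjecture \cite[p.~3, Conjecture (**)]{Let05} was proved in \cite[\S5]{LHT26} for $p>3(h-1)$. The deduction given there now extends to every characteristic.

\begin{corollary}\label{cor:twist}
Let $p$ be arbitrary and $\bG$ semisimple. Let $\theta$ be an automorphism of $\bG$ which commutes with $\Fr$ and preserves the form and a $\Fr$-stable pinning. Let $\scC$ be a cuspidal sheaf stable under $\Fr$ and $\theta\Fr$, with respective Lusztig constants $\zeta$ and ${}^\theta\zeta$. Then $\varepsilon_{\bG}\,\zeta=\varepsilon_{{}^\theta\bG}\,{}^\theta\zeta$.
\end{corollary}
\begin{proof}
The product $\varepsilon_{\bG}\varepsilon_{{}^\theta\bG}$ is the sign $\sgn\theta$ of the permutation of the simple roots. Let $\bT$ be the torus of the pinning. By Theorem~\ref{thm:main} and Lemma~\ref{lem:levi}, it suffices to show that $\gamma({}^\theta\ft)=\sgn(\theta)\gamma(\ft)$. By Proposition~\ref{prop:cusp}(2), the $h_i$ form a basis of $\bt$, and $\theta$ permutes it. For odd $p$, twisting by an isometry multiplies the Weil index by its determinant \cite[\S2.1]{LHT26}. For $p=2$, the Weil index changes sign exactly when $\theta$ exchanges the two families of maximal totally singular subspaces of $(\bt,Q)$. This happens exactly when $1-\theta$ has odd rank, that is, when $\sgn\theta=-1$.
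\end{proof}

\end{document}
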